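\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof for universal and unavoidable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can a graph have if it is contained in every graph with $n$ vertices and $e$ edges? Chung and Erd\H{o}s found the order of magnitude for most $e$, and Buci\'c, Dragani\'c and Sudakov settled the remaining range by finding sparse spanning universal graphs. We give a short, self-contained proof of the latter result. It uses one construction, whose universality follows from a single variance computation, and one averaging argument. Unlike the earlier universal graphs, ours are explicit.
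\end{abstract}

\section{Introduction}

Tur\'an's problem fixes a graph $H$ and asks how many edges force a copy of it. In 1983 Chung and Erd\H{o}s \cite{CE} turned the question around, fixing the number of edges and asking for the largest graph that is forced. A graph is \emph{$(n,e)$-unavoidable} if it is a subgraph of all graphs with $n$ vertices and $e$ edges, and $f(n,e)$ denotes the largest number of edges in such a graph.

Chung and Erd\H{o}s determined the order of $f(n,e)$ as long as the number of missing edges $m=\binom n2-e$ exceeds $n^{1+c}$, for a fixed $c>0$. They asked what happens closer to the complete graph. The answer was given by Buci\'c, Dragani\'c and Sudakov \cite{BDS}, and our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{thm:f}
Fix $\eps>0$ and write $m=\binom n2-e$. Then
\[
f(n,e)=\begin{cases}
\binom n2-\Theta\left(\frac{m^2}{\log^2m}\right)&\text{if } 2\le m\le n\log n,\\[3pt]
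\Theta\left(\frac{n^3\log n}{m}\right)&\text{if } n\log n<m<n^{2-\eps}.
\end{cases}
\]
\end{thm}

In \cite{BDS} the second case is proved for $m<n^{3/2-\eps}$, larger $m$ being covered by \cite{CE}. The argument here handles the whole range at no extra cost.

\subsection{Universality}

Call a graph \emph{$(n,m)$-universal} if it has exactly $n$ vertices and contains every $n$-vertex graph with at most $m$ edges as a subgraph. Let $g(n,m)$ be the least number of edges in such a graph. As Chung and Erd\H{o}s noticed, passing to complements gives $g(n,m)=\binom n2-f(n,e)$ for $m=\binom n2-e$. So Theorem~\ref{thm:f} can be restated as follows.

\begin{thm}\label{thm:g}
Fix $\eps>0$. Then
\[
g(n,m)=\begin{cases}
\Theta\left(\frac{m^2}{\log^2m}\right)&\text{if } 2\le m\le n\log n,\\[3pt]
\binom n2-\Theta\left(\frac{n^3\log n}{m}\right)&\text{if } n\log n<m<n^{2-\eps}.
\end{cases}
\]
\end{thm}

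Graphs containing all graphs with $m$ edges, with no restriction on the number of vertices, were first studied by Babai, Chung, Erd\H{o}s, Graham and Spencer \cite{BCEGS}. They proved that $\Omega(m^2/\log^2m)$ edges are needed, and Alon and Asodi \cite{AA} proved that this many suffice. The additional difficulty in Theorem~\ref{thm:g} is that the embeddings must be spanning. The proof in \cite{BDS} establishes a domination property of random graphs and uses it for a separate greedy embedding in each of the two regimes. One of the two constructions is recursive, and a further lemma turns almost spanning embeddings into spanning ones.

We need none of these steps. We label each vertex of the graph to be embedded by two random colours and the set of colours on its neighbours. The host is a blow-up of the graph of compatible labels, with each class slightly \emph{smaller} than the expected number of vertices carrying its label. All classes can then be filled completely, and the few surplus vertices go to vertices of full degree, so the embedding is automatically spanning. This settles the first regime, and the second follows from it by averaging.

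Several ingredients have appeared before. The lower bounds come from the counting argument of \cite{BCEGS,BDS}, which we include for completeness. Ordering the vertices by degree and reserving vertices of full degree are standard devices, also used in \cite{BDS}. Our labels are Bloom filters \cite{Bloom}, which Harms, Wild and Zamaraev \cite{HWZ} used to encode adjacency in sparse graphs. Explicit hosts with randomised embeddings were used for bounded degree graphs by Alon and Capalbo \cite{AC}, and a variance estimate for the class sizes of a random homomorphism appears in recent work of Lin and Yang \cite{LY} on packing. Finally, Lemma~\ref{lem:blocks} refines the inequality $g(n,m)\le 2g(n/2,m)+(n/2)^2$ noted in \cite{BDS}.

\medskip
\noindent\textbf{Notation.} We write $[k]=\{1,\dots,k\}$, and logarithms are natural unless a base is shown. The subgraph of $H$ induced by $A$ is $H[A]$. A vertex has \emph{full degree} if it is adjacent to all other vertices. In the first case of the two theorems the implied constants are absolute. In the second they may depend on $\eps$, and $n$ is large in terms of $\eps$.

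\section{Lower bounds for $g(n,m)$}

Both lower bounds are instances of the next inequality.

\begin{lem}\label{lem:count}
If $k\le n$ and $1\le m\le\binom k2$, then $g(n,m)\ge\binom k2\exp\left(-\frac{k\log k}{m}\right)$.
\end{lem}

\begin{proof}
Let $G$ be $(n,m)$-universal with $t$ edges, where we may assume $t\le K:=\binom k2$. Every graph on $[k]$ with $m$ edges is obtained by choosing $m$ edges of $G$ and naming their endpoints by distinct elements of $[k]$. Hence
\[
\binom Km\le k^k\binom tm\le k^k\left(\frac tK\right)^m\binom Km,
\]
which rearranges to the claimed bound.
\end{proof}

\section{Upper bounds for $g(n,m)$}

We take the two regimes in the order in which they appear in Theorem~\ref{thm:g}. Only the first needs a construction of its own.

\subsection{The first regime}\label{sec:first}

Here we prove the following bound, which is valid for all $n$.

\begin{thm}\label{thm:sparse}
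There is a constant $C$ such that $g(n,m)\le Cm^2/\log^2m$ for all $n\ge1$ and $m\ge2$.
\end{thm}

A graph with at most $m$ edges has at most $2m$ non-isolated vertices, so adding isolated vertices to a $(2m,m)$-universal graph keeps it universal. We may therefore assume that $n\le 2m$. By increasing $C$ we may also assume that $m$ is large. Put
\[
k=\floor{\tfrac1{20}\log_2m},\qquad I=\{i\in[n]: i>m^{0.9}\},\qquad d_i=\floor{2m/i}\quad\text{for } i\in I.
\]
We refer to the elements of $[k]$ as colours. A \emph{label} is a triple $(a,b,T)$ with $a,b\in[k]$ and $T\subseteq[k]$, so there are $k^22^k\le m^{0.1}$ labels. Two labels $(a,b,T)$ and $(a',b',T')$, possibly equal, are \emph{compatible} if $a,b\in T'$ and $a',b'\in T$.

For $i\in I$, let $T_i$ be the set of colours seen in $2d_i$ independent uniform draws from $[k]$. Give the label $\ell=(a,b,T)$ the weight
\[
w_\ell=w(T):=\frac1{k^2}\sum_{i\in I}\P(T_i=T).
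\]
The weights depend only on $n$ and $m$, and they sum to $|I|$. Let $G$ be the $n$-vertex graph made up of
\begin{itemize}
\item disjoint classes $V_\ell$, one for each label $\ell$, of sizes $|V_\ell|=\max\left(0,\floor{w_\ell-m^{0.7}}\right)$, where distinct vertices $u\in V_\ell$ and $v\in V_{\ell'}$ are adjacent exactly when $\ell$ and $\ell'$ are compatible, and
\item a set $F$ of $n-\sum_\ell|V_\ell|$ further vertices, all of full degree.
\end{itemize}
Since $w_\ell-2m^{0.7}\le|V_\ell|\le w_\ell$, we have $0\le|F|\le n-|I|+2m^{0.7}\cdot m^{0.1}\le2m^{0.9}$. Theorem~\ref{thm:sparse} follows from the next two claims.

\begin{claim}\label{cl:edges}
$G$ has $\OO(m^2/\log^2m)$ edges.
\end{claim}

\begin{proof}
At most $n|F|\le4m^{1.9}$ edges meet $F$. Given $T$ and $T'$, there are $|T|^2|T'|^2$ choices of $a,b,a',b'$ which make $(a,b,T)$ and $(a',b',T')$ compatible. So the number of remaining edges is at most
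\[
\sum_{T,T'}|T|^2|T'|^2\,w(T)w(T')=\bigg(\sum_T|T|^2w(T)\bigg)^2=\bigg(\sum_{i\in I}\frac{\E\big[|T_i|^2\big]}{k^2}\bigg)^2 .
\]
We always have $|T_i|\le\min(k,4m/i)$, and therefore
\begin{equation}\label{eq:sum}
\sum_{i\in I}\frac{\E\big[|T_i|^2\big]}{k^2}\le\int_0^\infty\min\left(1,\frac{4m}{kx}\right)^2dx=\frac{8m}{k}.
\end{equation}
In total $G$ has at most $64m^2/k^2+4m^{1.9}$ edges.
\end{proof}

\begin{claim}\label{cl:universal}
$G$ is $(n,m)$-universal.
\end{claim}

\begin{proof}
Let $H$ be a graph on $[n]$ with at most $m$ edges, whose vertices are numbered in order of non-increasing degree. The degrees sum to at most $2m$, so each $i\in I$ has degree at most $d_i$. Form $H'$ from $H[I]$ by attaching new leaves until each $i\in I$ has degree exactly $d_i$. The maximum degree of $H'$ is at most $\Delta:=2m^{0.1}$.

Give every vertex $v$ of $H'$ two colours $a_v,b_v\in[k]$, all chosen uniformly and independently. To $i\in I$ assign the label $L_i=(a_i,b_i,S_i)$, where $S_i$ is the set of colours appearing on the neighbours of $i$ in $H'$. By definition, vertices adjacent in $H[I]$ receive compatible labels.

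Let $X_\ell$ count the vertices $i\in I$ with $L_i=\ell$. The set $S_i$ is distributed as $T_i$ and is independent of $(a_i,b_i)$, so $\E X_\ell=w_\ell$. Summing the variances, we get
\[
\E\sum_\ell(X_\ell-w_\ell)^2=\sum_{i,j\in I}\ \sum_\ell\Cov\left(\mathbf 1_{L_i=\ell},\mathbf 1_{L_j=\ell}\right).
\]
The inner sum is at most $\P(L_i=L_j)\le1$. It vanishes if $i$ and $j$ are at distance more than two in $H'$, since $L_i$ and $L_j$ then depend on the colours of disjoint sets of vertices. So the right hand side is at most $n(1+\Delta^2)\le10m^{1.2}\le m^{1.4}$. Fix a colouring with $\sum_\ell(X_\ell-w_\ell)^2\le m^{1.4}$. Then $X_\ell\ge w_\ell-m^{0.7}$, and hence $X_\ell\ge|V_\ell|$, for every label $\ell$.

Now fill each class $V_\ell$ with $|V_\ell|$ of the vertices labelled $\ell$. Exactly $|F|$ vertices of $H$ are left, and we map them bijectively to $F$. An edge of $H$ either has an endpoint mapped to a vertex of full degree, or has its endpoints mapped to classes with compatible labels. In both cases its image is an edge of $G$.
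\end{proof}

\begin{rem}
The reason for giving each vertex two colours is the square in \eqref{eq:sum}. With one colour the sum would be harmonic, and we would lose a logarithmic factor.
\end{rem}

\subsection{The second regime}

Theorem~\ref{thm:sparse} gives $(N,M)$-universal graphs missing a constant proportion of all possible edges, even when $M$ is a small multiple of $N\log N$. A denser graph can be cut into small pieces which are this sparse, and so we can use many such universal graphs side by side.

\begin{lem}\label{lem:blocks}
Let $2\le N\le n/2$ and $M\ge\floor{4mN^2/n^2}$, and let $U$ be an $(N,M)$-universal graph with $t$ non-edges. Then there is an $(n,m)$-universal graph with at least $\frac{nt}{2N}$ non-edges.
\end{lem}

\begin{proof}
Let $r=\lceil n/(2N)\rceil$, so that $(r-1)N<n/2$ and $rN\le n$. On a set of $n$ vertices place $r$ disjoint copies of $U$, and join every pair of vertices not lying in a common copy. The resulting graph has $rt$ non-edges.

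Let $H$ have $n$ vertices and at most $m$ edges. We pick disjoint $N$-sets $A_1,\dots,A_r\subseteq V(H)$ one at a time. At each step some number $x>n/2$ of vertices are still unused, and the expected number of edges spanned by a uniformly random $N$-set of them is at most
\[
m\cdot\frac{N(N-1)}{x(x-1)}\le\frac{4mN^2}{n^2}.
\]
So we can choose each $A_j$ to span at most $M$ edges. Embed $H[A_j]$ into the $j$-th copy of $U$, and place the remaining vertices of $H$ arbitrarily on the remaining vertices of the host.
\end{proof}

\begin{thm}\label{thm:dense}
There is a constant $c>0$ with the following property. If $0<\eps<1$, $n$ is large in terms of $\eps$, and $n\log n<m<n^{2-\eps}$, then
\[
g(n,m)\le\binom n2-\frac{c\,\eps n^3\log n}{m}.
\]
\end{thm}

\begin{proof}
With $C$ as in Theorem~\ref{thm:sparse}, fix $0<\delta<1$ such that $C\delta^2\le1/5$, and set
\[
N=\floor{\frac{\delta\eps n^2\log n}{4m}},\qquad M=\floor{\delta N\log N}.
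\]
The bounds on $m$ give $n^\eps\le N\le n/4$. In particular $N$ is large and $M\ge N$, so Theorem~\ref{thm:sparse} provides an $(N,M)$-universal graph with at most $C\delta^2N^2\le N^2/5$ edges. This graph has at least $N^2/4$ non-edges. Since
\[
\frac{4mN^2}{n^2}\le\delta\eps N\log n\le\delta N\log N,
\]
Lemma~\ref{lem:blocks} applies. It gives an $(n,m)$-universal graph with at least $\frac{nN}{8}\ge\frac{\delta\eps n^3\log n}{64m}$ non-edges.
\end{proof}

\subsection{Completing the picture}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
The upper bounds on $g(n,m)$ are Theorems~\ref{thm:sparse} and~\ref{thm:dense}. For the lower bound in the second case, Lemma~\ref{lem:count} with $k=n$ and the inequality $\exp(-x)\ge1-x$ give
\[
g(n,m)\ge\binom n2-\frac{n^3\log n}{2m}.
\]
In the first case we may assume that $m$ is large, as $g(n,m)\ge1$. Take $k=\floor{m/\log m}$. Then $k\le n$, since either $m\le n$ or $m/\log m\le m/\log n\le n$. Moreover $m\le\binom k2$ and $k\log k\le m$. So Lemma~\ref{lem:count} gives $g(n,m)\ge\frac13\binom k2=\Omega(m^2/\log^2m)$.
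\end{proof}

\section{Concluding remarks}

Randomness is used above only to find the embeddings. The graph of Section~\ref{sec:first} is determined by its weights, and by inclusion--exclusion
\[
\P(T_i=T)=\sum_{j=0}^{|T|}(-1)^j\binom{|T|}{j}\left(\frac{|T|-j}{k}\right)^{2d_i}.
\]
Consequently this graph, and the one built from it in Theorem~\ref{thm:dense}, can be written down deterministically in time polynomial in $n$ and $m$. Taking $n=2m$, we obtain an explicit graph with $\OO(m^2/\log^2m)$ edges which contains every graph with $m$ edges and no isolated vertices. Alon and Asodi \cite{AA} asked for such a construction, and the question was repeated in \cite{BDS}.

The argument of \cite{BDS} has a by-product which ours does not: it estimates the Tur\'an number of a random graph of linear order. Our unavoidable graphs in the second regime are instead disjoint unions of copies of one dense graph. In this respect they are closer to those of Chung and Erd\H{o}s \cite{CE}, who used disjoint unions of complete bipartite graphs.

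We have not tried to optimise the constants. It would be interesting to know whether $g(2m,m)\log^2m/m^2$ tends to a limit and, if it does, to find its value.

\end{document}
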